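# Exact Regular Contributions to the Distributions of Transition Matrix Elements of Hydrogen in a Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean of the diagonal and the variance of the non-diagonal transition matrix elements of hydrogen in a strong magnetic field are derived rigorously in the mixed regime. The results hold at every negative scaled energy where the orbit perpendicular to the field is stable, apart from a set of Hausdorff dimension zero. It is proved that the diagonal element of $1/(2r\mathbf p^2)$ decides on which side of an invariant torus near this orbit a highly excited eigenstate lies. A positive proportion of the eigenstates concentrate with full weight on single tori. The density, mean and variance of the states enclosed by such a torus are exact phase-space integrals, and their transitions to all other states are negligible. Nothing is assumed about the chaotic region. The stable-orbit formulae of Boosé and Main are recovered in the limit of a vanishing island, and their value for the mean of this island is shown to be always too small. If the motion outside the tori is ergodic, the whole distribution of diagonal elements is obtained as well.

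## I. Introduction

When the classical motion of a quantum system is ergodic, its transition matrix elements are governed by two classical quantities. The diagonal elements cluster around the microcanonical average of the observable, and the variance of the non-diagonal elements follows the Fourier transform of its autocorrelation function [1]. For smooth observables, and after smoothing over the spectrum, both statements are theorems [2].

For a mixed phase space, Percival conjectured that the eigenstates separate into regular and irregular families [3]. Berry and Robnik built spectral statistics on this hypothesis [4], and Prosen and Robnik applied it to matrix elements [5]. Boosé and Main [6] expressed mean and variance as weighted sums in which each regular island is represented by its central periodic orbit. They tested these formulae numerically for hydrogen in a magnetic field. Two points remained open: the separation of the states was not proved, and the error made in replacing an island by one orbit was not controlled.

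Separation is the harder point. Quasimodes on KAM tori are well known [7,8], but true eigenstates may mix them with nearly degenerate states from elsewhere. Quantum ergodicity on a chaotic component does not exclude this [9]. The closest results are the following.

- Asch and Knauf [10] proved separation for most Bloch states of a periodic potential at high energy, on average over the quasimomentum. Their bound needs the tori to fill more than half of phase space.
- Gomes [11] proved Percival's conjecture for almost every mushroom billiard, whose regular part is exactly separable.
- Gomes and Hassell [12] treated almost every member of a family close to an integrable system. They found eigenstates with a positive, but not necessarily full, weight on a KAM torus. See Ref. [13] for higher dimensions.

The present paper settles both points, near the perpendicular orbit, for the Hamiltonian and the operator of Ref. [6]. No perturbation is added, the system need not be nearly integrable, and the chaotic region may be arbitrary. The main statements are Results 7 and 9. They give full concentration on tori, the exact density of the enclosed states, and exact formulae for their mean and variance. The key fact is that the diagonal element is a level velocity whose classical value is minimized by the perpendicular orbit alone. States near this orbit therefore cannot remain degenerate with states far from it as the scaled energy varies.

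Several tools are borrowed. Removing degeneracies by varying a parameter is the method of Refs. [10,14], recently applied to bouncing-ball modes in Ref. [15]. The use of tori as quantum barriers is due to Shnirelman [8]. Combining the two ideas was suggested, without proof, at the end of Ref. [10]. An ordering of time averages similar to Result 4 appears as a hypothesis in Ref. [16]. Bounding time averages with an auxiliary function is standard in ergodic optimization [17].

Section II introduces the scaled problem and its quantum limits. Section III contains the classical results. Sections IV and V treat the diagonal and the non-diagonal elements, and Section VI lists what has and has not been proved.

## II. Scaling and quantum limits

Let $\varepsilon=-\tilde E>0$, where $\tilde E$ is the scaled energy. In scaled semi-parabolic coordinates, the motion with $L_z=0$ takes place on the shell $H=2$ of [18]

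$$
H=\tfrac12p^2+V,\qquad V=\varepsilon y+U,\qquad y=\mu^2+\nu^2,\qquad U=\tfrac18\mu^2\nu^2y. \tag{1}
$$

Points related by a sign change of $(\mu,p_\mu)$ or of $(\nu,p_\nu)$ are identified. The resulting compact shell is called $\Sigma$. On it $p^2=W$, where $W=4-2V$.

In the quantum problem, $\mu$ and $\nu$ are the two radii in $\mathbb R^4=\mathbb R^2\times\mathbb R^2$, and wave functions depend on these radii only. Put $K=-h^2\Delta$ and $H_h=K/2+V$. The eigenvalues $w_m$ of the scaling parameter are defined by $H_h\psi_m=2\psi_m$ with $h=1/w_m$.

The parity under $\mu\leftrightarrow\nu$ is fixed. The $\psi_m$ have unit norm and are orthogonal for the form $\langle K\cdot,\cdot\rangle$. With this normalization, the matrix elements of $1/(2r\mathbf p^2)$ studied in Ref. [6] are

$$
A_{mm}=\langle K\psi_m,\psi_m\rangle^{-1},\qquad A_{mn}=(A_{mm}A_{nn})^{1/2}\langle\psi_m,\psi_n\rangle. \tag{2}
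$$

The eigenvalues of $H_h$ increase with $h$. Hence the number $\mathcal N(w)$ of $w_m\le w$ equals the number of eigenvalues of $H_{1/w}$ not exceeding 2. Comparison with the oscillator $U=0$ gives $\mathcal N(w)=O(w^2)$.

Let a dot denote the derivative with respect to the time $\tau$ of Eq. (1). On $\Sigma$ one has

$$
\ddot y=8-8\varepsilon y-16U,\qquad p^2=3-\varepsilon y+\tfrac18\ddot y=2+2U+\tfrac14\ddot y. \tag{3}
$$

Thus the action $s(\tau)=\int_0^\tau p^2d\tau'$ satisfies $|s(\tau)|\ge2|\tau|-\text{const}$.

Let $\rho$ be an invariant probability measure on $\Sigma$. Then $\tilde\rho=p^2\rho/\langle p^2\rangle_\rho$ is invariant when $s$ is used as time. By Eq. (3), the classical observable $\tilde A=1/p^2$ has the average

$$
A(\rho)=\int\tilde A\,d\tilde\rho=\frac1{\langle p^2\rangle_\rho}=\frac1{3-\varepsilon\langle y\rangle_\rho}\in\left[\tfrac13,\tfrac12\right]. \tag{4}
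$$

The same notation is used for a periodic orbit, a torus, or any finite invariant measure after normalization. For an invariant set $D$ of positive volume, $A(D)$ refers to the Liouville measure on $D$. The probability measure proportional to $p^2\delta(H-2)$ is denoted by $\mathcal L$.

The virial theorem gives the exact quantum form of Eq. (4), with the same bounds. For a simple level, the Hellmann–Feynman formula turns it into a level velocity:

$$
A_{mm}=\frac1{3-\varepsilon\langle y\psi_m,\psi_m\rangle}=\frac13\left(1+\frac{d\ln w_m}{d\ln\varepsilon}\right). \tag{5}
$$

Standard semiclassical calculus [19] is used throughout. Let $\rho_m$ be the Husimi measure of $\psi_m$ at $h=1/w_m$. The state $\psi_m$ is $O(h^\infty)$ away from the compact energy shell, so these measures form a relatively compact family. Their limit points are the *quantum limits*. Modulo the two rotations, they are invariant probability measures on $\Sigma$, and $\rho_m\to\rho$ implies $A_{mm}\to A(\rho)$.

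A *limit ensemble* $\mathcal P$ is a limit point of $\mathcal N(w)^{-1}\sum_{w_m\le w}\delta_{\rho_m}$ as $w\to\infty$. It is a probability law on the set of quantum limits.

The usual oscillator basis [18] provides a second representation, in which the axes are not singular. Put $\Omega=\sqrt{2\varepsilon}$ and map the normalized function $L_n(\Omega\mu^2/h)e^{-\Omega\mu^2/2h}$ to the Fourier mode $e^{i(n+1/2)\theta}$. With $\hat I=-ih\partial_\theta$, the Laguerre recurrence gives exactly

$$
\Omega\mu^2=2\hat I-(\hat I\cos\theta+\cos\theta\,\hat I),\qquad
\hat p_\mu^2/\Omega=2\hat I+(\hat I\cos\theta+\cos\theta\,\hat I). \tag{6}
$$

After the same step for $\nu$, $H_h$ becomes a semiclassical differential operator on a two-torus, restricted to the modes $n_1,n_2\ge0$. It commutes with the projector $\Pi_+$ onto these modes. Its symbol is Eq. (1) in the canonical coordinates

$$
\mu=2(I/\Omega)^{1/2}\sin(\theta/2),\qquad p_\mu=2(I\Omega)^{1/2}\cos(\theta/2),
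$$

and likewise for $\nu$. These coordinates are regular except on the two orbits parallel to the field, where $I_1I_2=0$. The calculi on $\mathbb R^4$ and on the torus agree to leading order on polynomials in the six invariants $\mu^2,\mu p_\mu,p_\mu^2,\nu^2,\nu p_\nu,p_\nu^2$. Either one may therefore be used to compute limit measures.

The scaled problem is not an ordinary eigenvalue problem, so its local Weyl law is derived here.

**Result 1.** *For every $\varepsilon>0$ and every limit ensemble,*

$$
\mathcal N(w)\sim\frac{w^2}{8\pi^2}\operatorname{vol}\{p^2\le W\},\qquad \int\tilde\rho\;d\mathcal P(\rho)=\mathcal L. \tag{7}
$$

*Proof.* Put $h=1/w$. Pass to a subsequence along which $w^{-2}\sum_{w_m\le w}\delta_{(w_m/w,\rho_m)}$ converges to a measure on pairs $(\lambda,\rho)$. It gives no weight to $\lambda=0$, because $\mathcal N(w)=O(w^2)$.

At the scale $h$, a state with data $(\lambda,\rho)$ is described by the image of $\rho$ under $p\mapsto\lambda p$. Let $\mathcal B$ be the integral of the corresponding images of $\tilde\rho$. It is carried by $\{0<p^2\le W\}$ and has mass $\lim\mathcal N(w)/w^2$.

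Let $\hat\zeta$ be the torus quantization of a real, smooth, compactly supported function $\zeta$ of the six invariants. Let $\Pi$ be the product of $\Pi_+$ with the parity projector. Bessel's inequality for the form $K$ gives

$$
\sum_{w_m\le w}\frac{\|\hat\zeta K\psi_m\|^2}{\langle K\psi_m,\psi_m\rangle}
\le\operatorname{Tr}(\hat\zeta\Pi K\hat\zeta^*)
=\frac{w^2}{8\pi^2}\int\zeta^2p^2+O(w). \tag{8}
$$

The trace is evaluated in the Fourier basis. The exchange term is $O(w)$, since its entries decay rapidly in $|n_1-n_2|$.

After division by $w^2$, the left side tends to $\int\zeta^2p^2d\mathcal B$. So $\mathcal B$ has density at most $1/8\pi^2$. On the other hand, Dirichlet bracketing on small squares in $0<\nu<\mu$ shows that its mass is at least $\operatorname{vol}\{p^2\le W\}/8\pi^2$. Hence $\mathcal B$ is uniform on $\{p^2\le W\}$. Radial projection in $p$ onto $\Sigma$ gives Eq. (7). ∎

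In particular, the mean of all diagonal elements is

$$
\langle A\rangle_t=A(\Sigma)=\frac{\int_{W>0}d\mu\,d\nu}{\int_{W>0}W\,d\mu\,d\nu}. \tag{9}
$$

## III. Classical averages near the perpendicular orbit

This section compares the orbit $\Gamma$ perpendicular to the field, on which $\mu^2=\nu^2$, with all other motions on the shell. Write $c=\langle y\rangle_\Gamma$ and $a_\perp=A(\Gamma)$. The number $a_\perp$ is the ratio $\tau_r/S_r$ of Ref. [6].

**Result 2.** *For every $\varepsilon>0$, every invariant probability measure other than the one on $\Gamma$ satisfies $A(\rho)>a_\perp$.*

*Proof.* By Eq. (4) it is enough to show $\langle y\rangle_\rho>c$. Put

$$
Y(y)=16y-8\varepsilon y^2-\tfrac14y^4,\qquad
d=\tfrac1{32}y^3-U=\tfrac1{32}y(\mu^2-\nu^2)^2,\qquad M=\mu p_\nu-\nu p_\mu .
$$

On $\Sigma$,

$$
\dot y^2=Y+8yd-4M^2,\qquad \ddot y=\tfrac12Y'+16d. \tag{10}
$$

Let $y_1$ be the positive zero of $Y$. It satisfies $y_1<4$ and $\varepsilon y_1<2$. On $[0,y_1]$ define

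$$
f(y)=Y(y)^{-1/2}\int_0^y(c-t)\,Y(t)^{-1/2}dt,\qquad\text{so that}\qquad Yf'+\tfrac12Y'f=c-y. \tag{11}
$$

By the definition of $c$, the integral vanishes at $y_1$. Both zeros of $Y$ are simple, so $f$ is analytic and positive on the closed interval. Equations (10) and (11) give

$$
y-c+\frac d{d\tau}\big(f(y)\dot y\big)=8kd-4f'M^2,\qquad k=yf'+2f. \tag{12}
$$

The signs of $f'$ and $k$ follow from a maximum principle. Let $q=8\varepsilon+\tfrac32y^2$. Differentiating Eq. (11) gives $Yf''+\tfrac32Y'f'-qf=-1$. A second differentiation, combined with this relation, gives

$$
\begin{aligned}
\big(Y\partial^2+\tfrac52Y'\partial\big)f'-4qf'&=3yf,\\
\big(Y\partial^2+\tfrac52Y'\partial\big)k-\big(8\varepsilon+\tfrac92y^2+24/y\big)k&=(16\varepsilon-48/y)f-4 .
\end{aligned} \tag{13}
$$

The operator in parentheses gives a nonpositive value at a maximum and a nonnegative value at a minimum. This includes the end points, where $Y=0$ and $Y'(0)>0>Y'(y_1)$. The first line therefore implies $f'\le0$. The right side of the second line is negative and $k(0)>0$, so $k$ cannot have a nonpositive minimum. Hence $k>0$, and the right side of Eq. (12) is nonnegative.

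For $y>y_1$ set $f=f(y_1)$. The bound $U\le2-\varepsilon y$ gives $\ddot y\ge8\varepsilon y-24$. Also $\tfrac12Y'(y_1)=8\varepsilon y_1-24$. By Eq. (11) at $y_1$, the left side of Eq. (12) is then at least $(y-y_1)(1+8\varepsilon f(y_1))>0$.

The function $f(y)\dot y$ is bounded and Lipschitz along trajectories, so its derivative has zero average. Thus $\langle y\rangle_\rho\ge c$. Equality forces $d=0$ on the support of $\rho$, and the only trajectory with this property is $\Gamma$. ∎

It follows that $A(D)>a_\perp$ for every island $D$ around $\Gamma$. The stable-orbit value is thus always too small. This agrees in sign with Ref. [6], which predicts a total mean of $0.407$ at $\tilde E=-0.2$ and observes $0.409$.

**Result 3.** *The orbit $\Gamma$ is stable (elliptic) for all $\varepsilon\ge3/16$. Wherever it is stable, its winding number is Diophantine, except for a set of $\varepsilon$ of Hausdorff dimension zero.*

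*Proof.* Put $u=(\mu+\nu)/\sqrt2$ and $v=(\mu-\nu)/\sqrt2$. The orbit and its transverse variation obey

$$
\ddot u+\big(2\varepsilon+\tfrac3{16}u^4\big)u=0,\qquad \ddot v+Qv=0,\qquad Q=2\varepsilon-\tfrac1{16}u^4 .
$$

Let $u(0)=0$ and let $\tau_0/2$ be the first turning time. Then $Q$ is even and has period $\tau_0$. Let $v_1,v_2$ be the even and odd fundamental solutions. Half the trace of the monodromy matrix equals both $2v_1\dot v_2-1$ and $1+2\dot v_1v_2$, evaluated at $\tau_0/2$ [20].

Sturm comparison with the constant $2\varepsilon$ gives $\Omega\tau_0<\pi$. It also gives $v_1,v_2,\dot v_2>0$ on $(0,\tau_0/2]$. Stability therefore follows if $\dot v_1(\tau_0/2)<0$. The Riccati equation for $\dot v_1/v_1$ ensures this when $Q$ has a positive mean.

Writing $u=y_1^{1/2}\sin\alpha$, one finds

$$
d\tau=\big[2\varepsilon+\tfrac1{16}(y_1^2+y_1u^2+u^4)\big]^{-1/2}d\alpha .
$$

This weight decreases with $\sin^2\alpha$. Hence $\langle u^4\rangle\le\tfrac38y_1^2<6$, and the mean of $Q$ is positive for $\varepsilon\ge3/16$.

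The half-trace is analytic in $\varepsilon$ and tends to $-1$ as $\varepsilon\to\infty$, so it is not constant. The last assertion follows because the rational and Liouville numbers form a set of dimension zero. ∎

A *Diophantine torus* will mean an analytic invariant torus in $\Sigma$, disjoint from the parallel orbits, on which the flow is analytically conjugate to a linear flow with Diophantine frequencies.

**Result 4.** *Let $\Gamma$ be stable with a Diophantine winding number. There is a set $\mathcal A$ of numbers $a>a_\perp$, accumulating at $a_\perp$, which labels nested Diophantine tori $T_a$ around $\Gamma$ with $A(T_a)=a$. The closed solid torus $D_a$ bounded by $T_a$ satisfies*

$$
A(\rho)<a\ \text{ if }\rho(\operatorname{int}D_a)=1,\qquad A(\rho)>a\ \text{ if }\rho(D_a)=0, \tag{14}
$$

*for every invariant probability measure $\rho$. The volume $\mathcal L(D_a)$ is of order $a-a_\perp$, and the tori fill $D_a$ up to a fraction $O(a-a_\perp)$. Moreover*

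$$
A(D_a)=a_\perp+\tfrac12(a-a_\perp)+O\big((a-a_\perp)^2\big). \tag{15}
$$

*Proof.* Let $F$ be the return map to the section $u=0$, with coordinates $z=(v,p_v)$. Let $t(z)$ be the return time and $g(z)$ the integral of $y$ over one return. A function of the form $b\circ F-b$ is called a coboundary. It has zero mean for every invariant measure.

For any $N$, the Birkhoff normal form provides action-angle variables $(J,\vartheta)$ in which

$$
F=(J,\vartheta+2\pi\gamma(J))+O(J^N),\qquad g\equiv g_0(J)+O(J^N),\qquad t\equiv t_0(J)+O(J^N). \tag{16}
$$

Here $\gamma,g_0,t_0$ are polynomials, and $\equiv$ means equality up to an analytic coboundary.

Integrate Eq. (12) over one return. Since $d=yu^2v^2/8$, the result is that $g-ct$ exceeds a positive multiple of $|z|^2$, up to a coboundary. Averaging over $\vartheta$ gives

$$
g_0(J)/t_0(J)=c+\kappa J+O(J^2),\qquad\kappa>0 .
$$

Two classical theorems now supply invariant circles. If all Birkhoff coefficients vanish, $F$ is analytically conjugate to a rotation [21], and the circles $J=\text{const}$ may be taken invariant. Put $l=0$ in that case.

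Otherwise $\gamma=\gamma_0+\gamma_lJ^l+\dots$ with $\gamma_l\ne0$. The KAM theorem [22] states that the Diophantine circles of an analytic twist map survive a small exact perturbation, as a Lipschitz family close to the unperturbed one. Its threshold and constants depend polynomially on the Diophantine constant, the twist and the width of analyticity. Apply it on $r\le J\le2r$ to the winding numbers satisfying $\operatorname{dist}(j\gamma,\mathbb Z)\ge r^{l+1}j^{-2}$ for all $j\ge1$. This condition excludes a fraction $O(r)$ of them.

In both cases the following holds for any given $n$, once $N$ is large and $r$ is small. Invariant circles fill the annulus up to a fraction $O(r)$. Each is the image of a circle $J=J_0$ under an analytic map that conjugates a rotation to $F$. This map is $O(r^n)$-close to the identity, with any prescribed number of derivatives. Take $n\ge l+3$ and let $r$ run through the small powers of $1/2$. The suspensions of the circles are Diophantine tori.

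Let $C$ be one of these circles. The average of $y$ on its torus is $y_C=g_0(J_0)/t_0(J_0)+O(r^n)$. By Eq. (16),

$$
g-y_Ct\equiv G,\qquad G=g_0(J)-y_Ct_0(J)+O(J^N).
$$

On $C$, the function $G$ has zero mean and is $O(r^n)$ with its derivatives. A Fourier expansion therefore gives $G=b\circ F-b$ on $C$, with $\|b\|_{C^1}=O(r^{n-l-1})$.

Extend $b$ to the disc as a function of $\vartheta$ times a cutoff in $J/r$. Then $G-(b\circ F-b)$ vanishes on $C$, and its $J$-derivative is $\kappa t_0(0)+O(J+r)$. On a fixed small disc it is therefore negative inside $C$ and positive outside $C$. This proves Eq. (14) for measures carried by a fixed invariant solid torus $D^0$ over that disc.

The closure of $\Sigma\setminus D^0$ is compact, invariant and disjoint from $\Gamma$. By Result 2 and compactness, all its invariant measures satisfy $\langle y\rangle\ge c+\eta_0$ for some $\eta_0>0$. For small $r$ one has $y_C<c+\eta_0$, which completes the proof of Eq. (14).

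Finally, the Liouville average of $y$ inside the torus is $\int g/\int t$, taken over the disc bounded by $C$. It equals $c+\kappa J_0/2+O(J_0^2)$, whereas $y_C=c+\kappa J_0+O(J_0^2)$. Equation (4) then gives Eq. (15). The volume statements follow because $J_0$ is of order $a-a_\perp$. ∎

## IV. Diagonal transition matrix elements

The classical ordering (14) is now transferred to the eigenstates. The first step shows that, at almost all scaled energies, nearly degenerate states have the same level velocity. In Results 5 and 6, $h=1/w_m$ and the vectors $v_m$ need not have a definite parity.

**Result 5.** *For every $\varepsilon$ outside a set of Hausdorff dimension zero, there is an $N$ with the following property. If the $v_m$ are bounded and $\|(H_h-2)v_m\|=O(h^{N+2})$, then*

$$
\langle yv_m,v_m\rangle-\langle y\psi_m,\psi_m\rangle\|v_m\|^2\to0 .
$$

*Proof.* It suffices to treat $\varepsilon\in[\varepsilon_1,\varepsilon_2]$ with $\varepsilon_1>0$. Let $w_0$ be a power of 2. For $t\in[\varepsilon_1/2,4\varepsilon_2]$, let $E_1(t)\le E_2(t)\le\dots$ be the eigenvalues, of both parities, of

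$$
G(t)=-\Delta/(2w_0^2)+ty+U .
$$

For $w=\lambda w_0$ with $1\le\lambda\le2$, a dilation turns $H_{1/w}$ into $\lambda^{-3/2}G(\lambda\varepsilon)$ and $y$ into $\lambda^{-1/2}y$. If $w$ is an eigenvalue, then $t=\lambda\varepsilon$ satisfies, for some $j$,

$$
E_j(t)=2\lambda^{3/2},\qquad \varepsilon=t\,\big(2/E_j(t)\big)^{2/3}. \tag{17}
$$

Each $E_j$ is increasing and each $E_j/t$ is decreasing. The eigenvalues that can occur in Eq. (17) are therefore bounded above, bounded away from zero and Lipschitz, uniformly in $w_0$. Their largest index $j_*$ is $O(w_0^2)$.

For $j\le j_*$, the sum $S_j=E_1+\dots+E_j$ is the minimum of the trace of $G(t)$ over $j$-dimensional subspaces. It is thus concave, with slope between $0$ and $O(w_0^2)$.

Divide the range of $t$ into cells of length $\delta=w_0^{-N}$. Call a cell bad if the slope of some $S_j$ drops by more than $1/w_0$ over that cell and its two neighbours. There are $O(w_0^5)$ bad cells. Their images under the maps (17) form $O(w_0^7)$ intervals of length $O(w_0^{-N})$.

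The values of $\varepsilon$ lying in these intervals for infinitely many $w_0$ form a set of dimension at most $7/N$. The intersection of these sets over $N$ has dimension zero. For any other $\varepsilon$ there is an $N$ such that every sufficiently high eigenvalue corresponds to a $t$ with

$$
2S_j(t)-S_j(t+\delta)-S_j(t-\delta)\le\delta/w_0\qquad(j\le j_*). \tag{18}
$$

Fix such a $t$, and put $E=2\lambda^{3/2}$ and $\eta=\delta/w_0$. Let $\mathcal V$ be the spectral subspace of $G(t)$ for $[E-\eta,E+\eta]$. Suppose that $j-1$ eigenvectors lie below this window, and let $Z$ be the sum of their expectation values of $y$. Together with a unit vector $e\in\mathcal V$ they span a trial space, so

$$
S_j(t\pm\delta)\le S_j(t)+2\eta\pm\delta\big(Z+\langle ye,e\rangle\big).
$$

Use $e$ for the upper sign and another unit vector $e'\in\mathcal V$ for the lower sign. Equation (18) then gives

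$$
\langle ye',e'\rangle-\langle ye,e\rangle\le5/w_0 .
$$

The dilated $\psi_m$ belongs to $\mathcal V$. The part of the dilated $v_m$ outside $\mathcal V$ is $O(h)$ in the graph norm of $G(t)$, and $ty\le G(t)$. The assertion follows. ∎

The second step cuts an eigenstate along tori. A *region* is a closed invariant set $B\subset\Sigma$ whose boundary consists of finitely many Diophantine tori, each having $B$ on exactly one side.

**Result 6.** *For every region $B$ and every $N$, there are bounded vectors $v_m$ with $\|(H_h-2)v_m\|=O(h^N)$ which agree microlocally with $\psi_m$ in the interior of $B$ and vanish microlocally outside $B$.*

*Proof.* Work in the representation (6), near one boundary torus. The quantum Birkhoff normal form (Ref. [7], and Ref. [16], Secs. 2 and 3) provides a microlocally unitary Fourier integral operator $\mathcal U$. It maps the torus to the zero section $\xi=0$ of $T^*\mathbb T^2$ and transforms $H_h-2$ into

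$$
p_N(hD;h)+R_N,\qquad p_N=\omega\cdot\xi+O(|\xi|^2+h),
$$

acting on Floquet-periodic functions. The symbol of $R_N$ is $O((|\xi|+h)^{4N})$.

Complete $\xi_\parallel=\omega\cdot\xi$ by a linear coordinate $\xi_\perp$ that is positive on the side of $B$. Let $\chi$ be a smooth step from 0 to 1 across $[-1,1]$, and put $\hat\chi=\chi(h^{-1/4}hD_\perp)$. This operator commutes with $p_N(hD;h)$. The commutator $[R_N,\hat\chi]$ is supported in $|\xi_\perp|\le h^{1/4}$, up to $O(h^\infty)$.

Now use the calculus of symbols varying on the scale $h^{1/4}$ [19]. In a small neighbourhood of the zero section, on the set $|\xi_\perp|\le2h^{1/4}$, $|\xi_\parallel|\ge h^{1/4}$, the symbol of the operator has modulus at least $|\xi_\parallel|/2$. By ellipticity, $\mathcal U\psi_m$ is $O(h^\infty)$ there. Where $|\xi|=O(h^{1/4})$, the remainder $R_N$ is $O(h^N)$. Hence $\mathcal U^{-1}\hat\chi\,\mathcal U\psi_m$ solves the eigenvalue equation near the torus up to $O(h^N)$.

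Off the torus, this vector equals $\psi_m$ microlocally on one side and vanishes on the other. A microlocal partition of unity therefore joins these pieces to $\psi_m$ inside $B$ and to zero outside $B$, without further error. Near each parallel orbit the result is microlocally $\psi_m$ or zero. Applying $\Pi_+$ thus changes it only by $O(h^\infty)$, and produces $v_m$. ∎

Let $\mathcal E$ be the union of the exceptional sets of Results 3 and 5. It has Hausdorff dimension zero. Take $\varepsilon\notin\mathcal E$ and a quantum limit $\rho$. Along a subsequence, the vectors of Result 6 have a limit measure $\rho_B$. This measure is invariant, is carried by $B$, and equals $\rho$ in the interior of $B$. Result 5 and Eq. (4) give

$$
A(\rho_B)=A(\rho)\qquad\text{whenever }\rho(\operatorname{int}B)>0. \tag{19}
$$

Two more definitions are needed. A *KAM torus* is a Diophantine torus lying in the interior of arbitrarily thin regions. This is the case for all but countably many members of a continuous Cantor family. The trajectory average $\lim\tau/s$ starting from a point $x$ is denoted by $\bar A(x)$.

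**Result 7.** *Let $\varepsilon\notin\mathcal E$.*

*(a) Suppose that $\Gamma$ is stable, as it is for $\tilde E\le-3/16$, and let $a\in\mathcal A$. Every quantum limit $\rho$ satisfies*

$$
\begin{aligned}
A(\rho)<a&\ \Rightarrow\ \rho(D_a)=1,\\
A(\rho)=a&\ \Rightarrow\ \rho\text{ is the invariant measure of }T_a,\\
A(\rho)>a&\ \Rightarrow\ \rho(\operatorname{int}D_a)=0 .
\end{aligned} \tag{20}
$$

*The states with $A_{mm}\le a$ have density $\mathcal L(D_a)$ and mean $A(D_a)$:*

$$
\frac{\#\{w_m\le w:\ A_{mm}\le a\}}{\mathcal N(w)}\to\mathcal L(D_a),\qquad
\frac1{\mathcal N(w)}\sum_{\substack{w_m\le w\\ A_{mm}\le a}}A_{mm}\to\mathcal L(D_a)\,A(D_a). \tag{21}
$$

*In every limit ensemble, the measures of single tori have total probability at least $\mathcal L(\bigcup_aT_a)>0$.*

*(b) If the support of a quantum limit $\rho$ meets a KAM torus $T$, anywhere in $\Sigma$, then $A(\rho)=A(T)$.*

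*(c) Suppose that the flow is ergodic on the complement of a measurable union of KAM tori. Then, for every continuous $\phi$,*

$$
\frac1{\mathcal N(w)}\sum_{w_m\le w}\phi(A_{mm})\to\int_\Sigma\phi(\bar A)\,d\mathcal L. \tag{22}
$$

*Proof.* If $\rho(\operatorname{int}D_a)>0$, then Eqs. (14) and (19) with $B=D_a$ give $A(\rho)<a$. Any weight of $\rho_B$ on $T_a$ leaves this inequality strict. In the same way, weight outside $D_a$ gives $A(\rho)>a$. This proves Eq. (20).

Say that an interval $\mathcal I$ and an invariant set $D$ *split the spectrum* if, in every limit ensemble, almost every $\rho$ has the following two properties. First, $A(\rho)$ is not an end point of $\mathcal I$. Second, $\tilde\rho(D)$ equals 1 if $A(\rho)\in\mathcal I$ and 0 otherwise. For such a pair, Eq. (7) gives

$$
\int_{A(\rho)\in\mathcal I}\tilde\rho\;d\mathcal P(\rho)=\mathcal L|_D. \tag{23}
$$

Since $\mathcal L(T_a)=0$, almost no $\rho$ gives weight to $T_a$. By Eq. (20), $(-\infty,a]$ and $D_a$ therefore split the spectrum. Integrating 1 and $\tilde A$ against Eq. (23) gives Eq. (21), because the answer is the same for every limit ensemble.

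All but countably many $a\in\mathcal A$ are limits of points of $\mathcal A$ from both sides. If the support of $\rho$ meets such a $T_a$, then Eq. (20) for the neighbouring tori forces $A(\rho)=a$. So $\rho$ is the measure of $T_a$. With Eq. (7), this proves the last assertion of (a).

For (b), apply Eq. (19) to regions shrinking to $T$. The normalized measures $\rho_B$ converge to the unique invariant probability measure of $T$.

For (c), let $\mathcal K$ be the union of tori, and let $a_c$ be the almost sure value of $\bar A$ outside it. The ergodic theorem gives $\int\bar A\,d\tilde\rho=A(\rho)$. By (b) and Eq. (7), almost every $\rho$ therefore satisfies

$$
\big(a_c-A(\rho)\big)\,\tilde\rho(\Sigma\setminus\mathcal K)=0 .
$$

Hence $\bar A=A(\rho)$ almost everywhere with respect to $\tilde\rho$, and Eq. (22) follows from Eq. (7). ∎

Equation (20) allows no exceptional subsequence of states. Every sequence of eigenstates with $A_{mm}\to a\in\mathcal A$ concentrates entirely on $T_a$, so the diagonal element acts as a label of the torus. By Eqs. (15) and (21), the mean of the enclosed states lies, to leading order, halfway between the stable-orbit value and the value on the bounding torus.

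Under the hypothesis of (c), the proof also shows that $\mathcal I$ and $\{\bar A\in\mathcal I\}$ split the spectrum whenever the end points of $\mathcal I$ are not atoms of the limit law (22).

## V. Non-diagonal transition matrix elements

The observable $\tilde A$ is infinite at turning points, and the eigenvalue $w$ enters through Planck's constant. The usual sum rule [2] therefore does not apply directly, and a resolvent argument is used instead.

Let $x_s$ be the point reached from $x$ after the action $s$. Define the autocorrelation function and its Fourier transform by

$$
C_\rho(s)=\int\tilde A(x)\tilde A(x_{-s})\,d\tilde\rho,\qquad
d\sigma_\rho(\Delta w)=\lim_{\eta\downarrow0}\frac{d\Delta w}\pi\operatorname{Re}\int_0^\infty e^{i(\Delta w+i\eta)s}C_\rho(s)\,ds. \tag{24}
$$

The proof below shows that this weak limit exists. For an invariant set $D$, $\sigma_D$ refers to the Liouville measure on $D$. From now on, $\phi$ is continuous with compact support.

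**Result 8.** *For every $\varepsilon>0$, the following sums are bounded in $m$, and $\rho_m\to\rho$ implies*

$$
\sum_n|A_{mn}|^2\phi(w_n-w_m)\to\int\phi\,d\sigma_\rho. \tag{25}
$$

*Proof.* Put $P(z)=H_h-2-hzK$. This is an analytic family with compact resolvent for $z\notin[1/2h,\infty)$. It is invertible for $\operatorname{Im}z>0$, because

$$
\operatorname{Im}\langle P(z)e,e\rangle=-h\operatorname{Im}z\,\langle Ke,e\rangle .
$$

For fixed $z$ in the upper half-plane,

$$
\|P(z)^{-1}\|=O(1/h). \tag{26}
$$

Suppose this fails. Then there are unit vectors with $P(z)e=o(h)$. The imaginary part gives $\langle Ke,e\rangle\to0$, and the real part bounds $\langle Ve,e\rangle$. These vectors thus have a limit probability measure, carried by $\{H=2,\ p=0\}$. Microlocally $Ke=o(1)$, so $(H_h-2)e=o(h)$ and the measure is invariant. This is impossible, because $\nabla V\ne0$ where $V=2$.

For any vector $e$, the function $h\langle P(z)^{-1}e,e\rangle$ has a nonnegative imaginary part in the upper half-plane. On $(-\infty,1/2h)$ its representing measure consists of atoms, with positions and masses

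$$
z_n=\frac{1-(hw_n)^{-2}}{2h},\qquad
\frac{|\langle e,\psi_n\rangle|^2}{\langle K\psi_n,\psi_n\rangle}=\frac{A_{nn}|\langle e,\psi_n\rangle|^2}{(hw_n)^2}.
$$

These follow from $P(z)=P(z_n)-h(z-z_n)K$. For bounded $z_n$ one has $z_n=w_n-1/h+O(h)$. Taking $z=i$ in Eq. (26) therefore gives

$$
\sum_{|w_n-1/h|\le R}|\langle e,\psi_n\rangle|^2\le C_R\|e\|^2. \tag{27}
$$

This proves the boundedness of the sums.

Now let $h=1/w_m$, and define on the shell

$$
b=i\int_{-\tau_1}^0e^{-izs(\tau)}d\tau .
$$

The same formula for the flow on $T^*\mathbb R^4$, with a cutoff in $H$, makes $b$ a smooth symbol with the symmetries of the problem. Differentiation along the flow gives

$$
-i\dot b-zp^2b=1-e^{-izs(-\tau_1)} .
$$

By Eq. (3), the last term is $O(e^{-2\tau_1\operatorname{Im}z})$ on $\Sigma$. Since $(H_h-2)\psi_m=0$, it follows that

$$
h^{-1}P(z)\hat b\,\psi_m=\psi_m+O(e^{-2\tau_1\operatorname{Im}z})+o(1).
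$$

Apply Eq. (26), let $m\to\infty$, and then let $\tau_1\to\infty$. Using $d\tau=\tilde A\,ds$, one obtains

$$
A_{mm}\,h\langle P(z)^{-1}\psi_m,\psi_m\rangle\to iA(\rho)\int d\rho\int_{-\infty}^0e^{-izs(\tau)}d\tau
=i\int_0^\infty e^{izs}C_\rho(s)\,ds. \tag{28}
$$

Pointwise convergence of analytic functions with nonnegative imaginary part implies convergence of their measures on compactly supported test functions. By Stieltjes inversion, the limit measure is $\sigma_\rho$. Equation (2) then gives Eq. (25). ∎

In particular, every sequence of states with $A_{mm}\to a\in\mathcal A$ has the transition spectrum of the torus $T_a$, provided $\varepsilon\notin\mathcal E$. The variance of a whole class of states is obtained next.

**Result 9.** *Suppose that $\mathcal I$ and $D$ split the spectrum, with $0<\mathcal L(D)<1$. By Result 7(a), this holds for $\mathcal I=(-\infty,a]$ and $D=D_a$ whenever $\varepsilon\notin\mathcal E$ and $\Gamma$ is stable. Let $\mathcal R=\{m:A_{mm}\in\mathcal I\}$. Then*

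$$
\frac1{\mathcal N(w)}\sum_{\substack{m\in\mathcal R\\ w_m\le w}}\ \sum_{n\notin\mathcal R}|A_{mn}|^2\phi(w_n-w_m)\to0, \tag{29}
$$

$$
\frac1{\mathcal N(w)}\sum_{\substack{m\in\mathcal R\\ w_m\le w}}\ \sum_{n\in\mathcal R}|A_{mn}-A(D)\delta_{mn}|^2\phi(w_n-w_m)
\to\mathcal L(D)\Big[\int\phi\,d\sigma_D-A(D)^2\phi(0)\Big]. \tag{30}
$$

*The same formulae hold for the complements of $\mathcal R$ and $D$.*

*Proof.* Let $\phi$ vanish outside $[-R,R]$. Group the states $m$ into blocks $j\le w_m<j+1$. For each block put $h=1/j$, and let $\hat\zeta$ be the Weyl quantization of a fixed real symbol $\zeta$, smooth, compactly supported and invariant under the two rotations. Write

$$
\langle\psi_m,\psi_n\rangle=\langle(1-\hat\zeta)\psi_m,\psi_n\rangle+\langle\psi_m,\hat\zeta\psi_n\rangle .
$$

Apply Eq. (27) to the sum over $n$ in the first term, and to the sum over $m$ in the second. The contribution of one block to the double sum (29) is then at most a constant times

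$$
\sum_{m\in\mathcal R}\|(1-\hat\zeta)\psi_m\|^2+\sum_{n\notin\mathcal R}\|\hat\zeta\psi_n\|^2 ,
$$

where only levels within $R+1$ of $j$ appear. Each level appears for a bounded number of blocks.

Since $d\rho\le3\tilde A\,d\tilde\rho$, Eq. (23) bounds the upper limit of the modulus of the left side of Eq. (29) by a constant, independent of $\zeta$, times

$$
\int_D(1-\zeta)^2\tilde A\,d\mathcal L+\int_{\Sigma\setminus D}\zeta^2\tilde A\,d\mathcal L .
$$

The measure $\tilde A\,d\mathcal L$ is finite. Letting $\zeta$ approach the indicator function of $D$ proves Eq. (29).

The sum over $n$ in Eq. (30) may therefore be extended to all states. By Eq. (24), $\sigma_\rho$ is linear in $\tilde\rho$. Equations (25) and (23) then give $\mathcal L(D)\int\phi\,d\sigma_D$ for the sum without the subtraction. The mean of $A_{mm}$ over $\mathcal R$ is $A(D)$, so the subtraction contributes $-\mathcal L(D)A(D)^2\phi(0)$. The argument for the complements is identical. ∎

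Adding the two classes gives the total variance exactly, as a sum of two classical spectra with weights $\mathcal L(D)$ and $1-\mathcal L(D)$. As $a\to a_\perp$, the normalized Liouville measure of $D_a$ converges to the measure of $\Gamma$. The middle expression in Eq. (28) is continuous in $\rho$, so $\sigma_{D_a}\to\sigma_\Gamma$. The stable-orbit formula of Ref. [6] is thus the limit of Eq. (30) for a vanishing island.

For an island of finite size, that formula is not exact. Letting $z\to0$ along the imaginary axis in Eq. (28) shows that $\sigma_D$ has an atom at zero, whose mass is the mean of $\bar A^2$ over $D$. After the subtraction in Eq. (30), the variance of $\bar A$ remains. It is positive for $D_a$ and zero for a single orbit.

## VI. Conclusion

The separation of regular from other eigenstates has been proved for hydrogen in a magnetic field, in a neighbourhood of the perpendicular orbit. It holds wherever this orbit is stable, in particular for $\tilde E\le-3/16$, apart from a set of scaled energies of Hausdorff dimension zero. The diagonal element labels the tori, Eq. (20), and a positive proportion of the eigenstates concentrate on single tori. Equations (21), (29) and (30) give the exact weight, mean and variance of the enclosed states. They replace the stable-orbit formulae, whose leading error in the mean is given by Eq. (15).

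Several limitations remain.

- The exceptional set is not explicit, so no individual value of $\tilde E$ is certified.
- The size of the neighbourhood covered by Result 4 has not been estimated, although the separation argument applies to any Diophantine torus with the ordering property (14).
- The complete distribution (22) requires ergodicity outside the tori, as assumed in Ref. [6], and this remains unproved.
- The averages extend over all $w_m\le w$, with a fixed smoothing in $\Delta w$. The Gaussian shape of the fluctuations is not addressed.
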